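\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mdag}{\operatorname{dag}}
\newcommand{\bdag}{\operatorname{bdag}}
\newcommand{\hdag}{\operatorname{hdag}}
\newcommand{\fcns}{\operatorname{fcns}}

\title{Sizes of Minimal DAGs via Elementary Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimal dag of a tree keeps one copy of every distinct subtree.
Bousquet-M\'elou, Lohrey, Maneth, and Noeth used singularity analysis to find
its average number of nodes and of edges, for binary and for unranked trees with
$n$ edges and $m$ labels, up to a relative error $O(1/\ln n)$. We derive all four
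estimates from one short counting argument, based on cutting off a subtree and on
a telescoping sum. The error term comes out uniformly in $m$. We also shorten the
proof of their worst-case comparison of dag, binary dag, and hybrid dag. Together
the two arguments give the average size of the hybrid dag, which they left open.
\end{abstract}

\section{Introduction}

A tree can be stored compactly by merging its equal subtrees. The result is its
\emph{minimal dag} (directed acyclic graph). For the unranked trees that underlie
XML documents, Bousquet-M\'elou, Lohrey, Maneth, and Noeth~\cite{BLMN} study three
forms of this compression: the dag of the tree, the dag of its binary encoding
(\emph{bdag}), and a hybrid of the two (\emph{hdag}). They compare the three sizes
in the worst case. They also show that the minimal dag of a uniformly random tree
with $n$ edges and $m$ available labels has expected size
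\begin{equation}\label{eq:intro}
 c\,\sqrt{\frac{\ln(4m)}{\pi}}\;\frac{n}{\sqrt{\ln n}}
 \left(1+O\left(\frac1{\ln n}\right)\right).
\end{equation}
For the number of nodes, $c=1$ for unranked trees and $c=2$ for binary trees. For
the number of edges, $c=3$ in both families. This is the theorem of~\cite{BLMN}
that needs a long proof: generating functions are continued analytically, split
into parts, estimated by contour integrals, and passed to a transfer theorem. Our
main purpose is to give a simple proof of it (Theorem~\ref{thm:main}).

\medskip\noindent
{\bf Earlier Proofs.}\quad
The node estimate for unlabeled trees is due to Flajolet, Sipala, and
Steyaert~\cite{FSS}. Ralaivaosaona and Wagner~\cite{RW} proved it again for simply
generated families, and Seelbach Benkner and Wagner~\cite{SW20,SW21} refined their
method and added concentration. The simplest proof we know, and the closest to
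ours, is in~\cite[Lemma~1 and Section~3.1]{SW20}. It treats the number of nodes for
unlabeled binary trees. The result is stated there with error $o(1)$, but the
estimates for the expectation do give $O(1/\ln n)$.

We take the overall plan from these papers. It is the \emph{cut-point argument},
used for binary search trees in~\cite{FGM,Dev}: few trees are smaller than
$\log_{4m}n$, and larger subtrees are rarely repeated. To carry it out,
\cite{SW20} introduces a second threshold $n^{\varepsilon}$, expands the expected
number of subtrees of each size uniformly between the thresholds, sums these
expansions, and bounds the range above $n^{\varepsilon}$ separately. Pairs of equal
subtrees need an enumeration and an expansion of their own.

\medskip\noindent
{\bf The Present Proof.}\quad
Two observations replace these steps.
\begin{itemize}
\item If a repeated occurrence of $u$ is cut off, the remaining tree still
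contains $u$. So the trivial upper bound on the number of trees that contain $u$
implies the required lower bound (Lemma~\ref{lem:cut}). Pairs need not be
enumerated, and the argument is the same for binary and unranked trees.
\item The sum over \emph{all} sizes above the cut-point telescopes
(Lemma~\ref{lem:sum}). So there is no second threshold, no separate tail estimate,
and no comparison of a sum with an integral. Stirling's formula enters only after
all sums have been removed.
\end{itemize}
Labels and edges cost nothing beyond the entries of a small table, and the four
cases of~\eqref{eq:intro} are proved at once.

Section~\ref{sec:worst} reproves the worst-case bounds of~\cite{BLMN}. The proof
of~\eqref{eq:intro} in Section~\ref{sec:average} is independent of it. Combining
the two shows that~\eqref{eq:intro} holds with $c=5/2$ for the edges of the hdag, a
case listed as future work in~\cite{BLMN}. The only facts used without proof are
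textbook properties of the Catalan numbers, stated in Section~\ref{sec:average}.

\section{Trees and their dags}

Trees are finite, rooted, and non-empty, and each node has a label from
$\{1,\dots,m\}$. In an \emph{unranked} tree a node has an ordered list of children,
of any length. In a \emph{binary} tree it has an optional left child and an
optional right child. For a tree or dag $g$, the \emph{size} $|g|$ is its number of
edges, and $\|g\|$ is its number of nodes. The \emph{subtree} $t/v$ consists of the
node $v$ of $t$ and all its descendants. We write $\deg u$ for the number of
children of the root of $u$.

The nodes of $\mdag(t)$ are the distinct subtrees of $t$. A subtree $u$ has one
outgoing edge for each child of its root, leading to the subtree at that child.
Hence
\begin{equation}\label{eq:dag}
 \|\mdag(t)\|=\sum_u 1 \qquad\text{and}\qquad |\mdag(t)|=\sum_u\deg u,
\end{equation}
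where $u$ runs over the distinct subtrees of $t$.

The \emph{first child/next sibling encoding} is defined on sequences of unranked
trees. It maps the empty sequence to $\Box$, which denotes a missing child and is
never counted. If $f$ is a label and $\sigma,\tau$ are sequences, then
\[
 \fcns\big(f(\sigma)\,\tau\big)=f\big(\fcns(\sigma),\fcns(\tau)\big).
\]
By induction, this is a bijection from non-empty sequences to binary trees. For an
unranked tree $t$ let $\bdag(t)=\mdag(\fcns(t))$.

To define the hdag, name each one-node subtree of $t$ by its label, and give each
other distinct subtree a fresh name. For every distinct subtree
$u=f(u_1,\dots,u_d)$ with $d\ge1$, form a tree of height one. Its root carries $f$
and the name of $u$, and its leaves carry the names of $u_1,\dots,u_d$. Then
$\hdag(t)$ is obtained by applying $\fcns$ to each of these trees and merging equal
subtrees in the resulting forest.

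\section{The worst-case sizes of the three dags}\label{sec:worst}

Let $t$ be an unranked tree with $|t|\ge1$. The \emph{sibling sequence} of a node
$v$ lists the subtrees at $v$ and at all siblings to its right. As
in~\cite[Section~6.2]{BLMN}, we count edges through these sequences. The only
change is that left and right edges are counted separately. Let
\begin{itemize}
\item $i$ be the number of distinct subtrees of positive size,
\item $\ell$ be the number of distinct sibling sequences that start with such a
subtree, and
\item $s$ be the number of distinct sibling sequences of length at least two.
\end{itemize}

\begin{lemma}\label{lem:ils}
We have $|\bdag(t)|=\ell+s$ and $|\hdag(t)|=i+s$. Moreover,
\[
 i\le \ell\le i+s \qquad\text{and}\qquad i+s\le|\mdag(t)|\le i(s+1).
\]
\end{lemma}

\begin{proof}
The subtrees of $\fcns(t)$ are the encodings of the sibling sequences. The root of
such an encoding has a left child exactly if the first tree has positive size, and
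a right child exactly if the length is at least two. So the bdag has $\ell$ left
edges and $s$ right edges. The hdag has $i$ distinct roots, each with a left edge
only. Its other nodes correspond to the distinct sibling sequences of non-root
nodes of $t$. They have no left edges, and $s$ of them have a right edge.

Every subtree starts some sibling sequence, so $i\le\ell$. A sequence counted by
$\ell$ either is a single subtree of positive size or has length at least two, so
$\ell\le i+s$. Finally, for each of the $i$ subtrees $u$ of positive size, the
sequence of subtrees at the children of its root has $\deg u-1$ suffixes of length
at least two. These suffixes are distinct, and as $u$ varies they give exactly the
sequences counted by $s$. Hence $s\le\sum_u(\deg u-1)\le is$, and we conclude
by~\eqref{eq:dag}.
\end{proof}

\begin{theorem}[\cite{BLMN}]\label{thm:worst}
If $|t|\ge2$ and $h=|\hdag(t)|$, then
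\[
 h\le\min(|\mdag(t)|,|\bdag(t)|),\qquad |\bdag(t)|+i\le 2h,\qquad
 |\mdag(t)|\le\tfrac12h^2 .
\]
In particular, $\frac12|\bdag(t)|\le|\mdag(t)|\le\frac12|\bdag(t)|^2$.
\end{theorem}

\begin{proof}
The first two bounds can be read off Lemma~\ref{lem:ils}. If $i\ge2$, then
$i(s+1)\le is+i^2/2\le h^2/2$. If $i=1$, then $t$ has height one and
$|\mdag(t)|=h=|t|\ge2$.
\end{proof}

\begin{example}
Two families from~\cite{BLMN} show that both gaps occur. Let $r\ge2$. The tree
$f(g(a),\dots,g(a))$ of root degree $r$ has $(i,\ell,s)=(2,r+1,r-1)$. Its bdag has
size $2r$ and its dag has size $r+1$. Next let $u_0=a$ and
$u_j=f(u_{j-1},a,\dots,a)$, of root degree $r$. Then $u_r$ has
$(i,\ell,s)=(r,r,2r-2)$. Its bdag has size $3r-2$ and its dag has size $r^2$.
\end{example}

\section{The average-case sizes}\label{sec:average}

For $j\ge0$ let $b_j=\binom{2j}{j}$ and $C_j=b_j/(j+1)$, and put $b_j=0$ for $j<0$.
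Cancelling factorials gives, for $j\ge0$,
\begin{equation}\label{eq:ratio}
 b_{j+1}=2(2j+1)C_j=\Big(4-\frac2{j+1}\Big)b_j,
 \qquad C_{j+1}=\Big(4-\frac6{j+2}\Big)C_j .
\end{equation}
We use the following standard facts, see e.g.~\cite{FS}. The Catalan number $C_j$
counts unlabeled unranked trees with $j$ edges, and also unlabeled binary trees
with $j$ nodes. For $j\ge1$ we have $C_j=\sum_{p<j}C_pC_{j-1-p}$ and, by Stirling's
formula,
\begin{equation}\label{eq:stirling}
 b_j=\frac{4^j}{\sqrt{\pi j}}\big(1+O(1/j)\big).
\end{equation}

\subsection{Exact counting}

Fix one of the two families of trees, and let $U_n$ be the number of its members of
size $n$. Fix also a weight: $w(u)=1$ to count nodes, or $w(u)=\deg u$ to count
edges. Let $W_p$ be the total weight of the trees of size $p$.

A \emph{slot} of a tree is a position where a new leaf can be attached. In a binary
tree it is a missing child, and a tree of size $j$ has $j+2$ slots. In an unranked
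tree a node with $d$ children offers $d+1$ slots, and a tree of size $j$ has
$2j+1$. For $j\ge1$ let $K_j$ be the number of trees of size $j-1$ with one marked
slot. Put $K_0=1$, and $K_j=0$ for $j<0$.

\begin{lemma}\label{lem:table}
For $p\ge0$ and $j\ge1$ these numbers are as follows.
\begin{center}\upshape
\begin{tabular}{lccc}
\toprule
 & $U_p$, and $W_p$ for nodes & $W_p$ for edges & $K_j$\\
\midrule
unranked & $m^{p+1}C_p$ & $m^{p+1}(C_{p+1}-C_p)$ & $\frac12m^jb_j$\\[2pt]
binary & $m^{p+1}C_{p+1}$ & $2m^{p+1}(C_{p+1}-C_p)$ & $m^jb_j$\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The powers of $m$ count labelings, so let $m=1$. The first column was recalled
above. The last holds because $(2j-1)C_{j-1}=b_j/2$ and $(j+1)C_j=b_j$. Every
unranked tree of size $p+1$ arises exactly once by taking a tree $u$ of size $p$ and
a number $0\le d\le\deg u$, and moving the first $d$ children of the root below a
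new first child. Hence $\sum_u(\deg u+1)=C_{p+1}$. Among the $C_{p+1}$ binary trees
of size $p$, exactly $C_p$ have no left child at the root, and equally many have no
right child there.
\end{proof}

Let $F_n(u)$ be the number of trees of size $n$ that have $u$ as a subtree.

\begin{lemma}\label{lem:cut}
For every tree $u$ of size $p$ and every $n\ge0$, we have
\[
 K_{n-p}-2n\,K_{n-2p-1}\;\le\;F_n(u)\;\le\;K_{n-p}.
\]
\end{lemma}

\begin{proof}
For $n\le p$ all three expressions agree, so let $n>p$. An \emph{occurrence} is a
pair $(t,v)$ with $|t|=n$ and $t/v=u$. Cut off $t/v$ together with the edge above
$v$, and mark the vacated slot. This is a bijection from occurrences to trees of
size $n-p-1$ with a marked slot. So there are $K_{n-p}$ occurrences. Exactly
$F_n(u)$ of them are the leftmost one in their tree, which proves the upper bound.

Different copies of $u$ in a tree are disjoint. Cutting off an occurrence that is
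not leftmost therefore leaves a tree that still contains $u$. By the upper bound
there are at most $K_{n-2p-1}$ such trees of size $n-p-1$, and each has at most
$2n$ slots. Hence $K_{n-p}-F_n(u)\le 2nK_{n-2p-1}$.
\end{proof}

Counting occurrences by cutting is standard, see~\cite[Lemma~1]{SW20}, and the root
degrees in Lemma~\ref{lem:table} are also known~\cite{DZ,BLMN}. Nor do we claim the
next identity as new; compare the treatment of the Catalan recurrence
in~\cite[Lemma~4.4]{PT}.

\begin{lemma}\label{lem:sum}
For $0\le k\le n$, we have
\[
 \frac1{C_n}\sum_{p=k}^n C_p\,b_{n-p}=(2n-2k+1)\,\frac{b_k\,b_{n-k}}{b_n}.
\]
\end{lemma}

\begin{proof}
Let $G_p=(2n-2p+1)b_pb_{n-p}$, so that $G_{n+1}=0$. For $0\le p\le n$ put $j=n-p$.
By~\eqref{eq:ratio} we have $b_{p+1}=2(2p+1)C_p$ and $(2j-1)b_{j-1}=jb_j/2$. Thus
\[
 G_p-G_{p+1}=\big((2j+1)(p+1)-j(2p+1)\big)C_pb_j=(n+1)\,C_pb_{n-p}.
\]
Sum over $k\le p\le n$ and divide by $(n+1)C_n=b_n$.
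\end{proof}

\subsection{Asymptotic results}

Let $\kappa_m=\sqrt{\ln(4m)/\pi}$. For fixed $m$, the following statement consists
of the four average-size theorems of~\cite[Section~7.2]{BLMN}.

\begin{theorem}\label{thm:main}
Let $m\ge1$ and $n\ge4m$. Over all trees of size $n$ with labels from
$\{1,\dots,m\}$, the average number of nodes or edges of the minimal dag is
\[
 c\,\kappa_m\frac{n}{\sqrt{\ln n}}
 \left(1+O\left(\frac{\ln(4m)}{\ln n}\right)\right).
\]
The implied constant is absolute, and $c$ is given by the table below.
\begin{center}\upshape
\begin{tabular}{lcc}
\toprule
 & nodes & edges\\
\midrule
unranked & $1$ & $3$\\
binary & $2$ & $3$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Define the integer $k\ge1$ by $(4m)^k\le n<(4m)^{k+1}$, and note that
$n\ge4^k\ge4k^2$. By~\eqref{eq:dag}, the average in question is
$D=\sum_u w(u)F_n(u)/U_n$, where $u$ runs over all trees of the family. We use
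$0\le F_n(u)\le U_n$ if $|u|<k$, and Lemma~\ref{lem:cut} otherwise. This gives
$M-R\le D\le M+S$ with
\[
 M=\frac1{U_n}\sum_{p=k}^nW_pK_{n-p},\qquad
 S=\sum_{p<k}W_p,\qquad
 R=\frac{2n}{U_n}\sum_{p\ge k}W_pK_{n-2p-1}.
\]

\smallskip\noindent
\emph{Step 1: the main term.}
By~\eqref{eq:ratio}, $C_{p+1}/C_p=4+O(1/k)$ for all $p\ge k$. Hence
Lemma~\ref{lem:table} shows that for $k\le p<n$,
\[
 \frac{W_pK_{n-p}}{U_n}=\frac c2\cdot\frac{C_pb_{n-p}}{C_n}\big(1+O(1/k)\big).
\]
Indeed, the constant factors for nodes and edges are $\frac12$ and $\frac32$ in the
unranked case, and $\frac44$ and $\frac64$ in the binary case. For $p=n$, both
$W_nK_0/U_n$ and $C_nb_0/C_n$ are $O(1)$. We apply Lemma~\ref{lem:sum}, and
then~\eqref{eq:stirling} together with $n\ge4k^2$:
\[
 M=c\,\Big(n-k+\frac12\Big)\frac{b_kb_{n-k}}{b_n}\big(1+O(1/k)\big)+O(1)
  =\frac{c\,n}{\sqrt{\pi k}}+O\Big(\frac n{k^{3/2}}\Big).
\]

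\smallskip\noindent
\emph{Step 2: the two errors.}
In all four cases, $W_p\le6m^{p+1}C_p$, $K_j\le m^jb_j$, and $U_n\ge m^{n+1}C_n$.
The Catalan recurrence gives $\sum_{p<k}C_p\le C_k$, so
\[
 S\le6m^kC_k=O\Big(\frac{(4m)^k}{k^{3/2}}\Big)=O\Big(\frac n{k^{3/2}}\Big).
\]
By~\eqref{eq:ratio} we have $C_{p+1}\le4C_p$ and $b_{j-2}\le b_j/6$. Each term of
the next sum is therefore at most $2/3$ of its predecessor, and
\[
 R\le\frac{12n}{m^{k+1}C_n}\sum_{p\ge k}C_pb_{n-2p-1}
  \le\frac{36n\,C_k}{m^{k+1}}\cdot\frac{b_{n-2k-1}}{C_n}.
\]
Since $n-2k-1\ge n/4$, the last fraction is $O(n4^{-2k})$ by~\eqref{eq:stirling}.
Hence
\[
 R=O\Big(\frac{n^2}{(4m)^{k+1}k^{3/2}}\Big)=O\Big(\frac n{k^{3/2}}\Big).
\]

We have shown that $D=cn(\pi k)^{-1/2}(1+O(1/k))$. As
$k=\lfloor\ln n/\ln(4m)\rfloor\ge1$, this is the claim.
\end{proof}

The averages for the other two dags follow without further counting.

\begin{corollary}
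Fix $m\ge1$. Over all unranked trees $t$ of size $n$, the averages of
$\|\bdag(t)\|$, $|\bdag(t)|$, and $|\hdag(t)|$ are given by~\eqref{eq:intro} with
$c=2$, $c=3$, and $c=5/2$, respectively.
\end{corollary}

\begin{proof}
If $t$ is uniformly distributed, then $\fcns(t)$ is a root with no right child
whose left subtree $t'$ is a uniformly distributed binary tree of size $n-1$. The
bdag is $\mdag(t')$ with one more node and one more left edge, so
Theorem~\ref{thm:main} gives the first two claims.

By Lemma~\ref{lem:ils}, $|\hdag(t)|=i+s$. The number $i$ differs from
$\|\mdag(t)\|$ by at most $m$, and so contributes $1$ to $c$. The number $s$ counts
the right edges of $\mdag(t')$. Taking mirror images exchanges left and right
edges, so the average of $s$ is half that of $|\mdag(t')|$. It contributes $3/2$.
\end{proof}

\section{Conclusion and future work}

The average node and edge sizes of minimal dags follow, with their error terms,
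from a cutting bijection and a telescoping sum. On average the hybrid dag has
asymptotically $5/6$ as many edges as the dag or the bdag.

Our argument concerns expectations only. It does not give the concentration results
of~\cite{SW20,SW21}, and the exact summation relies on the Catalan numbers. It would
be interesting to find an equally short proof for all simply generated families.

\end{document}
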